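\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsfonts,latexsym,theorem,setspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\par\medskip}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fpb}{\overline{\mathbb{F}}_p}
\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\epsilon}
\newcommand{\sm}{\smallsetminus}

\begin{document}
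\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{spacing}{1.2}

\noindent
{\LARGE\bf Line arrangements and vector bundles\\[4pt] in positive characteristic}
\bigskip

{\small
\begin{quote}
\noindent{\em Abstract.}
We determine which vector bundles arise, up to twist, as logarithmic bundles of
line arrangements over $\Fpb$. For every prime $p$, the answer is that all rank
two bundles on the projective plane do, and that the arrangement may be required
to contain any given one. The main step holds over any algebraically closed
field, where it shows that every rank two bundle on the plane is a twist of the
syzygy bundle of three products of linear forms.
\end{quote}}

\section{Introduction}

Let $k$ be an algebraically closed field and let $\A$ be a finite set of lines
in $\PP^2_k$. Much of the theory of arrangements asks which invariants of $\A$
can be read from its combinatorics. K-theory tends to be among them: for real
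arrangements, Proudfoot \cite{Pr} gave a combinatorial description of the part
of the equivariant KO-ring of the complexified complement that is generated by
line bundles. The question becomes much harder when one passes from K-theory
classes to the bundles that represent them.

The central example is the logarithmic bundle. Let $D(\A)$ be the graded module
of derivations $\theta$ of $k[x,y,z]$ such that $\ell$ divides $\theta(\ell)$
for every line $\{\ell=0\}$ of $\A$. It contains the Euler derivation
$\theta_E$. The quotient $D_0(\A)=D(\A)/\langle\theta_E\rangle$ is a reflexive
module of rank two, and so defines a vector bundle $T_\A$ on $\PP^2$. The class
of $T_\A$ in $K(\PP^2)$ is given by the characteristic polynomial
\cite{MS,Sc}. Terao's conjecture \cite[4.138]{OT} asserts that the intersection
lattice also decides whether $T_\A$ splits. It is open over $\C$, although the
generic splitting type is now known not to be combinatorial \cite{AAS}, and
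Tsujie \cite{Ts} has found a counterexample over $\F_{121}$.

Behind these questions lies an inverse problem: which bundles are of the form
$T_\A$? Generic arrangements give Steiner bundles \cite{DK}, and arrangements
supported on three pencils give syzygy bundles of three binary forms
\cite{MV,AAS}. Further constraints and families are studied in \cite{Sc,FV}.

Our main result, Theorem \ref{main}, solves this problem completely, up to
twist, over the algebraic closure of any finite field.
\begin{quote}
{\em For every prime $p$, every rank two vector bundle $E$ on the projective
plane over $\Fpb$, and every line arrangement $\A_0$ in that plane, there is a
line arrangement $\A\supseteq\A_0$ such that $T_\A$ is a twist of $E$.}
\end{quote}
Thus every graded reflexive module of rank two is a shift of some $D_0(\A)$. No
twist-invariant condition on cohomology, free resolutions or jumping lines
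singles out logarithmic bundles, and no subarrangement imposes such a condition.

The proof has three steps. In Section \ref{bundles} we encode $E$ by a rational
section $\varphi$ of a line bundle on a nodal union of lines. This is a form of
the elementary transformations of Maruyama \cite{Ma}. In Section \ref{products},
which is the heart of the paper, we show that $\varphi$ is a quotient of two
products of linear forms. These two steps work over any algebraically closed
field, and they give a version with linear factors, for bundles on the plane, of
Bruns's theorem on ideals with three generators \cite{Br}. In Sections
\ref{frob} and \ref{real} we use the Frobenius derivation to convert the lines
in the denominator into lines {\em omitted} from a large arrangement over a
finite field.

Several tools are borrowed. The Frobenius derivation was applied to arrangements
by Ziegler \cite{Zi} and Yoshinaga \cite{Yo}, and it is also the mechanism in
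\cite{Ts}. The arrangement $\B$ of Section \ref{frob} is dual to a blocking set
of R\'edei type \cite{Re}. The cubes of Section \ref{products} are the switching
components of discrete tomography \cite{HT,DGP}, and our use of scalars in Lemma
\ref{ring} is modeled on the ``center kills'' argument of \cite{NS}.

We do not settle Terao's conjecture over $\C$, nor the inverse problem in
characteristic zero. We do show, in Example \ref{net}, that the analogue of
Terao's conjecture for syzygy bundles of products of linear forms fails over
$\C$.

\section{Bundles from sections on a union of lines}\label{bundles}

In this section and the next, $k$ is any algebraically closed field. We use the
same letter for a line and for a linear form defining it. If $X$ is a finite
collection of lines, $F_X$ denotes the product of their forms. Given nonzero
forms $F_1,F_2,F_3$, we write $\Syz(F_1,F_2,F_3)$ for the kernel of
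$\bigoplus\OO(-\deg F_i)\to\OO$. It is a vector bundle of rank two on $\PP^2$.

\begin{definition}
A {\em frame} is a set $R=\{\rho_1,\ldots,\rho_r\}$ of $r\ge3$ lines, no three
of them concurrent. We also write $R$ for their union, and we call the points
$n_{ij}=\rho_i\cap\rho_j$ its {\em nodes}. A line is {\em good} if it contains
no node.

A {\em section of degree $e$} on $R$ is a choice of a nonzero rational section
of $\OO(e)$ on each component. The sections of all degrees form a group under
multiplication. A section is {\em admissible} if it generates $\OO_R(e)$ near
every node. This means that at each node it has no zero or pole on either
branch, and that its values on the two branches agree.
\end{definition}

For an admissible section $\varphi$ of degree $e$, let
$E_\varphi\subseteq\OO\oplus\OO(e)$ be the sheaf of pairs $(f,h)$ such that
$h=\varphi f$ at the generic points of $R$.

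\begin{lemma}\label{ephi}
The sheaf $E_\varphi$ is locally free, and the determinant of its inclusion into
$\OO\oplus\OO(e)$ is $F_R$. If $\varphi=cF/G$, where $c\in k^*$ and the forms
$F$ and $G$ vanish on no component of $R$, then $E_\varphi$ is a twist of
$\Syz(F,G,F_R)$.
\end{lemma}

\begin{proof}
Near a point where $\varphi$ is regular, a basis of $E_\varphi$ is given by
$(1,\tilde\varphi)$ and $(0,F_R)$, where $\tilde\varphi$ is a local extension of
$\varphi$ to the plane. Every other point of $R$ is smooth, so $\varphi^{-1}$ is
regular there and the same holds with the factors exchanged. For the last
statement, $(f,h)$ lies in $E_\varphi$ exactly when $F_R$ divides $hG-cfF$.
\end{proof}

\begin{proposition}\label{encode}
Let $E$ be a rank two bundle on $\PP^2$ and let $\A_0$ be a finite set of lines.
There are a frame $R$ and an admissible section $\varphi$ on $R$ such that $E$
is a twist of $E_\varphi$, the lines of $\A_0$ are good, and
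$\varphi/F_{\A_0}$ has at most simple poles.
\end{proposition}

\begin{proof}
Choose $n$ such that $E^\vee(n-1)$ is globally generated. Then the sections of
$E^\vee(n)$ generate its $1$-jets at every point. Those that vanish at a given
point with singular differential therefore have codimension three. Hence a
general section $s_1$ has a finite reduced zero scheme $Z$, which we may also
take to be disjoint from the lines of $\A_0$. Writing $c_1=c_1(E)$, we have the
Koszul sequence
$$0\longrightarrow\OO\overset{s_1}{\longrightarrow}E^\vee(n)
\overset{s_1\wedge}{\longrightarrow}I_Z(2n-c_1)\longrightarrow0.$$

Let $R$ consist of one general line through each point of $Z$, together with
enough further general lines that $r\ge\max(3,2n-c_1)$. Then $R$ is a frame and
the points of $Z$ are smooth points of $R$. The lines of $\A_0$ are good, and no
two of them meet on $R$. Put $m=r-n+c_1\ge n$. Since $H^1(\OO(m-n))=0$, there is
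a section $s_2$ of $E^\vee(m)$ with $s_1\wedge s_2=F_R$.

On $R\sm Z$ the section $s_1$ does not vanish and $s_1\wedge s_2=0$. So
$s_2=\varphi s_1$ there, for a regular section $\varphi$ of $\OO_R(m-n)$. At a
point of $Z$ the restriction of $s_1$ to $R$ vanishes to order exactly one, so
$\varphi$ has at most a simple pole. Replacing $s_2$ by $s_2+hs_1$, with $h$ a
form of degree $m-n$, replaces $\varphi$ by $\varphi+h$. For general $h$ this is
nonzero at every node, hence admissible. The lines of $\A_0$ meet $R$ in
distinct points outside $Z$, so $\varphi/F_{\A_0}$ has at most simple poles.

Finally, $(s_1,s_2):E(-n)\to\OO\oplus\OO(m-n)$ takes values in $E_\varphi$ and
has determinant $F_R$. By Lemma \ref{ephi} it is an isomorphism onto
$E_\varphi$.
\end{proof}

\section{Products of linear forms}\label{products}

Fix a frame $R$. The goal of this section is to write every admissible section
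as a quotient of products of linear forms, in a controlled way. We begin with
the relation that underlies all of our arguments.

\begin{example}\label{cube}
Given a linear form $\ell$ and scalars $c_1,\ldots,c_r$, put
$$\ell_J=\ell+\sum_{j\in J}c_j\rho_j\qquad\text{for }J\subseteq\{1,\ldots,r\}.$$
We call this family a {\em cube}. On the line $\rho_j$ the forms $\ell_J$ and
$\ell_{J\cup\{j\}}$ agree. So if no $\ell_J$ vanishes on a component of $R$,
then
\begin{equation}\label{rel}
\prod_J\ell_J^{(-1)^{|J|}}=1\quad\text{on }R.
\end{equation}
If we use only the subsets of $\{1,\ldots,r-1\}$, the product is equal to $1$ on
the first $r-1$ components, and it may be nontrivial on the last.
\end{example}

Our first task is to see what can be obtained on the last component. Let
$s=r-1$ and let $V$ be the two-dimensional space of linear forms on $\rho_r$.
For $j\le s$ let $V_j\subset V$ be the span of the restriction of $\rho_j$.
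Since $R$ is a frame, the lines $V_1,\ldots,V_s$ are distinct.

Let $\Z[V]$ be the group ring of the additive group of $V$, with augmentation
ideal $I$. Let $I_j$ be the ideal generated by the elements $1-[v]$ with
$v\in V_j$. Define an additive map $\dv$ on $\Z[V]$ by sending $[v]$, for
$v\ne0$, to the point $(v)$ of $\rho_r$ at which $v$ vanishes, and sending $[0]$
to an extra symbol $*$.

\begin{lemma}\label{ring}
If $v,w\in V$ lie in none of the $V_j$, then there is an element
$\gamma\in I_1I_2\cdots I_s$ with $\dv\gamma=(w)-(v)$.
\end{lemma}

\begin{proof}
Write $\Pi=I_1\cdots I_s$ and $\Pi_j=\prod_{i\ne j}I_i$. For $i\ne j$ we have
$V=V_i\oplus V_j$, and therefore $I=I_i+I_j$. We claim that
\begin{equation}\label{lagrange}
I^{s-1}\subseteq\Pi_1+\cdots+\Pi_s.
\end{equation}
This is trivial for one ideal. If $\Pi'_j$ denotes the product formed from
$I_1,\ldots,I_{s-1}$ with $I_j$ omitted, then
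$I\Pi'_j=(I_j+I_s)\Pi'_j=\Pi_s+\Pi_j$, so the claim follows by induction on $s$.
Putting $K=I_1\cap\cdots\cap I_s$, we deduce that $K\cdot I^{s-1}\subseteq\Pi$.

Since $k$ is infinite, there are $a_1,\ldots,a_{2s-2}\in k$ such that no
nonempty subset has sum zero. For $u\in V$ put
$$\eps'(u)=\prod_{i=1}^{s-1}\big(1-[a_iu]\big),\qquad
\eps''(u)=\prod_{i=s}^{2s-2}\big(1-[a_iu]\big).$$
Both lie in $I^{s-1}$, and their classes modulo $I_j$ depend only on the class
of $u$ modulo $V_j$. If $u\ne0$, then every term of $\eps'(u)\eps''(u)$ other
than $1$ is the class of a nonzero multiple of $u$, up to sign. Hence
$$\dv\big(\eps'(u)\eps''(u)\big)=*-(u).$$

By \eqref{lagrange} we may write $\eps'(v)=\sum\alpha_j$ and
$\eps'(w)=\sum\beta_j$ with $\alpha_j,\beta_j\in\Pi_j$. Modulo $I_j$ we have
$\alpha_j\equiv\eps'(v)$ and $\beta_j\equiv\eps'(w)$. The group $k^*$ acts on
$\Z[V]$ by the ring automorphisms $\lambda\cdot[u]=[\lambda u]$, and this action
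preserves $\dv$ and each $I_j$. Choose $\lambda_j\in k^*$ with
$\lambda_jv\equiv w$ modulo $V_j$. Then $\lambda_j\cdot\alpha_j-\beta_j$ lies in
$\Pi_j\cap I_j\subseteq K$. Therefore
\begin{align*}
\gamma_j&:=\lambda_j\cdot\big(\alpha_j\eps''(v)\big)-\beta_j\eps''(w)\\
&\phantom{:}=(\lambda_j\cdot\alpha_j-\beta_j)\,\eps''(\lambda_jv)
+\beta_j\big(\eps''(\lambda_jv)-\eps''(w)\big)
\end{align*}
lies in $KI^{s-1}+\Pi_jI_j\subseteq\Pi$. The element $\gamma=\sum\gamma_j$
satisfies
$$\dv\gamma=\dv\big(\eps'(v)\eps''(v)\big)-\dv\big(\eps'(w)\eps''(w)\big)
=(w)-(v).$$
\end{proof}

Let $H$ be the group of sections generated by the restrictions of the linear
forms that vanish on no component of $R$. It contains the nonzero constants.

\begin{lemma}\label{generate}
Every admissible section belongs to $H$.
\end{lemma}

\begin{proof}
After dividing by a power of a good form, we may assume that the degree is zero.
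By symmetry it is then enough to show that $(1,\ldots,1,f)\in H$ for every
rational function $f$ on $\rho_r$ with no zero or pole at the nodes. Such an $f$
is a constant times a product of functions $w/v$, with $v$ and $w$ as in Lemma
\ref{ring}.

We first treat a constant $c$. For general $b_1,\ldots,b_s\in k$ the products
$$\psi_t=\prod_{\varnothing\ne J\subseteq\{1,\ldots,s\}}
\Big(t\rho_r+\sum_{j\in J}b_j\rho_j\Big)^{(-1)^{|J|}},\qquad t\in\{1,c\},$$
lie in $H$. By Example \ref{cube}, $\psi_t=1/(t\rho_r)$ on the first $s$
components. On the last component $\psi_t$ does not depend on $t$. Hence
$c\psi_c/\psi_1=(1,\ldots,1,c)$.

Now take $\gamma$ as in Lemma \ref{ring}. It is an integer combination of
elements $[u]\prod_{j\le s}(1-[c_j\rho_j])$, where we write $\rho_j$ also for
its restriction to $\rho_r$. For each of these, extend $u$ to a linear form
$\ell$ on the plane. Adding a general multiple of $\rho_r$ to $\ell$, we may
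assume that none of the forms $\ell_J$ with $J\subseteq\{1,\ldots,s\}$ vanishes
on any of $\rho_1,\ldots,\rho_s$. Take the product of all of these forms, with
the exponents dictated by $\gamma$. It is equal to $1$ on the first $s$
components.

The factors that vanish on $\rho_r$ are nonzero multiples of $\rho_r$. Their
total exponent is the coefficient of $*$ in $\dv\gamma$, which is zero, so their
product is a constant. Discard them, and multiply by that constant. We obtain an
element of $H$ which is $1$ on the first $s$ components and has divisor
$(w)-(v)$ on the last. Together with the case of constants, this proves the
lemma.
\end{proof}

The lines produced by Lemma \ref{generate} may pass through nodes. We now move
them off. We will use repeatedly that $\rho_j(n_{il})\ne0$ if and only if
$j\notin\{i,l\}$. Note also that a line containing at most one node is not a
component of $R$, since $r\ge3$.

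\begin{lemma}\label{good}
Every admissible section is a product of integer powers of good forms.
\end{lemma}

\begin{proof}
Write the section $\varphi$ as in Lemma \ref{generate}. Let $\ell$ be one of the
factors, and form a cube on $\ell$ with general $c_j$. Then $\ell_J$ vanishes at
$n_{il}$ only if $\ell$ does and $J\subseteq\{i,l\}$. Two different nodes on
$\ell$ have disjoint pairs of indices, since $\ell$ is not a component of $R$.
So for $J\ne\varnothing$ the line $\ell_J$ contains at most one node. Using
\eqref{rel} to eliminate $\ell$, we may therefore assume that every factor
contains at most one node.

Fix a node $n=n_{il}$. Up to a constant, the product of the factors through $n$
is $\prod_a(\rho_i+u_a\rho_l)^{e_a}$. Here $u_a\in k^*\sm B$, where $B$ is the
finite set of those $u$ for which $\rho_i+u\rho_l$ contains a second node. This
product is a unit at $n$, because $\varphi$ and all of the other factors are.
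Restricting it to the two branches, we find that $\sum e_a=0$ and
$\prod u_a^{e_a}=1$.

It follows that the formal sum $\sum e_a[u_a]$ is an integer combination of
{\em squares}
$$[u]-[uv]-[uw]+[uvw],\qquad u,\ uv,\ uw,\ uvw\in k^*\sm B.$$
Indeed, modulo squares the class of $[uv]-[u]$ depends only on $v$. Call it
$\chi(v)$. Choosing $u$ with $u,uv,uvw\notin B$ shows that $\chi$ is a
homomorphism. For any $u_0\in k^*\sm B$, the class of the formal sum is then
$\chi\big(\prod(u_a/u_0)^{e_a}\big)=\chi(1)=0$.

The four lines of a square are the lines $\ell_J$ with $J\subseteq\{i,l\}$,
where $\ell=\rho_i+u\rho_l$, $c_i=w^{-1}-1$ and $c_l=u(v-1)$. Complete them to a
cube by choosing the other $c_j$ generally. We claim that $\ell_J$ is good
whenever $J\not\subseteq\{i,l\}$. Its value at a node $n_{i'l'}$ is nonzero by
genericity, unless $J\sm\{i,l\}\subseteq\{i',l'\}$. In that case
$n_{i'l'}\ne n$, and the value equals that of $\ell_{J\cap\{i,l\}}$, which
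vanishes at no node other than $n$. This proves the claim.

So \eqref{rel} lets us replace the factors through $n$ by good ones. We do this
at every node, and absorb the constants into the forms.
\end{proof}

It remains to separate the lines from one another.

\begin{lemma}\label{general}
Let $\ell$ be a good form and let $\Sigma\subset R$ be a finite set. Either put
$J_0=\varnothing$, or put $J_0=\{j\}$ and fix $c_j\ne0$ such that
$\ell+c_j\rho_j$ is good. For general values of the remaining scalars, every
$\ell_J$ is good. Moreover, for each $i$, the points $\ell_J\cap\rho_i$ with
$i\notin J$ and $J\not\subseteq J_0$ are distinct and lie outside $\Sigma$.
\end{lemma}

\begin{proof}
At a node, the value of $\ell_J$ either depends nontrivially on one of the
general scalars, or equals the value of $\ell$ or of $\ell+c_j\rho_j$. So
$\ell_J$ is good.

Suppose that $i\notin J$ and $l\in J\sm J_0$. The value of $\ell_J$ at a given
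smooth point of $R$ on $\rho_i$ depends nontrivially on $c_l$. Hence
$\ell_J\cap\rho_i$ avoids $\Sigma$, and it differs from $\ell_{J'}\cap\rho_i$
whenever $l\notin J'$. The only remaining case is that of two subsets which
differ by the single element $j\ne i$. Their forms differ by $\pm c_j\rho_j$, so
a common zero on $\rho_i$ would be the node $n_{ij}$. This is impossible, since
they are good.
\end{proof}

\begin{theorem}\label{factor}
Let $\varphi$ be an admissible section with at most simple poles, and let $\A_0$
be a finite set of good lines. Then $\varphi=cF_P/F_N$, where $c\in k^*$ and $P$
and $N$ are finite sets of good lines, no two lines of $N$ meet on $R$, and $P$
is disjoint from $\A_0$.
\end{theorem}

\begin{proof}
Lemma \ref{good} gives such an expression with $P$ and $N$ multisets of good
lines. We improve it by two kinds of moves. In each we apply Lemma
\ref{general}, with $\Sigma$ the set of points of $R$ that lie on a line of $P$,
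$N$ or $\A_0$.

Suppose that a point $b\in\rho_j$ lies on at least two members of $N$, counted
with multiplicity, and let $\ell$ be one of them. Since $\varphi$ has at most a
simple pole at $b$, some member $\ell'$ of $P$ also contains $b$. If
$\ell'=\ell$, cancel them. Otherwise rescale so that $\ell'=\ell+c_j\rho_j$,
complete this pair to a general cube, and multiply by \eqref{rel}. This cancels
$\ell$ and $\ell'$, and adds to $N$ the lines $\ell_J$ with $|J|$ odd and
$J\ne\{j\}$.

Such a line meets $\rho_i$ in the point $\ell_{J\sm\{i\}}\cap\rho_i$, and the
map $J\mapsto J\sm\{i\}$ is injective on sets of odd size. By Lemma
\ref{general} these points are distinct and outside $\Sigma$, with one
exception: for $i\ne j$ the line $\ell_{\{i\}}$ passes through $\ell\cap\rho_i$,
where it takes the place of $\ell$. So the number of members of $N$ through $b$
drops by one, it is unchanged at the other points of $\Sigma$, and it is at most
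one elsewhere. After finitely many moves, every point of $R$ lies on at most one
member of $N$.

Now suppose that $\ell\in P$ is repeated or belongs to $\A_0$. Form a general
cube on $\ell$ and divide by \eqref{rel}, which cancels one copy of $\ell$. The
new members of $N$ are the $\ell_J$ with $|J|$ even and nonzero. By Lemma
\ref{general} they meet $R$ in distinct points outside $\Sigma$, so the
condition on $N$ is preserved. The new members of $P$ are the $\ell_J$ with
$|J|$ odd. Each of them meets $R$ at some point outside $\Sigma$, so it is
neither an old line nor a line of $\A_0$. Two of them, with $J\ne J'$, meet
$\rho_i$ at different points whenever $J\sm\{i\}\ne J'\sm\{i\}$, and such an $i$
exists. So they are distinct. Finitely many of these moves complete the proof.
\end{proof}

\begin{corollary}\label{three}
Over any algebraically closed field, every rank two bundle on $\PP^2$ is a twist
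of $\Syz(F_P,F_N,F_R)$ for three disjoint finite sets of lines $P$, $N$ and $R$.
\end{corollary}

\begin{proof}
Combine Proposition \ref{encode}, Theorem \ref{factor} and Lemma \ref{ephi},
taking $\A_0=\varnothing$, and cancel any lines common to $P$ and $N$.
\end{proof}

If $P$, $N$ and $R$ lie in three pencils with noncollinear centers, and contain
none of the lines joining the centers, then this syzygy bundle is a twist of the
logarithmic bundle of the arrangement obtained by adding those three lines
\cite{MV}, \cite[2.2]{AAS}. It is therefore natural to ask whether the analogue
of Terao's conjecture holds for arbitrary triples. The following example, which
is not needed later, shows that it does not. Degenerations of the trivial bundle
of this kind go back to Str\o mme \cite{St}.

\begin{example}\label{net}
Let $k=\C$ and let $\omega$ be a primitive fifth root of unity. For
$a,b,c\in\Z/5$ consider the lines
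$$P_a:\ z=2\omega^ax+\omega^{-a}y,\qquad
N_b:\ z=\omega^bx+2\omega^{-b}y,\qquad R_c:\ x=\omega^cy.$$
The right hand sides for $P_a$ and $N_b$ differ by
$(2\omega^a-\omega^b)(x-\omega^{-a-b}y)$. Similarly, $P_a$ meets $P_{a'}$ on the
line $2x=\omega^{-a-a'}y$, and $N_b$ meets $N_{b'}$ on the line
$x=2\omega^{-b-b'}y$. Keep the twelve lines with nonzero index. Their points of
multiplicity greater than two are the common point of the $R_c$ and the twelve
triple points with $a+b+c=0$.

Put $f_1=f_3=0$. Let $f_2$ and $f_4$ be nonzero forms vanishing on $R_2$ and
$R_3$ respectively, scaled so that $f_2-f_4$ vanishes on $R_4$. Then $f_a-f_b$
vanishes on $R_{-a-b}$ whenever $a$, $b$ and $a+b$ are nonzero. So if we add
$\eps f_a$ to the right hand sides for $P_a$ and $N_a$, the triple points
persist, and the intersection lattice is constant for small $\eps$.

Let $E_\eps=\Syz(F_P,F_N,F_R)$. The curves $F_P=0$ and $F_R=0$ meet
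transversally, so the coefficient of $F_N$ gives an exact sequence
$$0\to\OO(-8)\to E_\eps\to I_Z(-4)\to0,$$
where $Z$ consists of the four points $P_a\cap R_{-a}$. In particular
$E_\eps(6)$ has $c_1=c_2=0$. For $\eps=0$ the points of $Z$ lie on $N_0$. So
$E_0(5)$ has a section, and $E_0$ does not split. For small $\eps\ne0$ the
points with $a=1,3$ stay on $N_0$, while the point with $a=2$ leaves it. Then
$E_\eps(5)$ has no section, whereas $E_\eps(6)$ has one. This section has
finitely many zeros, hence none because $c_2=0$, and so
$E_\eps\cong\OO(-6)^2$.
\end{example}

\section{The syzygy description of \boldmath$T_\A$}\label{frob}

From now on $k=\Fpb$. In this section we exhibit a large class of arrangements
whose logarithmic bundles are syzygy bundles.

Let $\F_Q\subset k$ be a finite field, let $o=(0:0:1)$, and call the lines
through $o$ {\em vertical}. Let $W\subset\F_Qx+\F_Qy$ be an additive subgroup of
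order $Q$. Let $Y$ be the set of vertical lines defined by the nonzero elements
of $W$, and let $Y'$ be the set of all other vertical lines defined over $\F_Q$.
Put
$$\B=Y\cup\{z-u\mid u\in W\},\qquad \Phi=\prod_{u\in W}(z-u),\qquad G=F_{Y'}.$$

\begin{proposition}\label{syz}
Let $R$ be a subset of $\{z-u\mid u\in W\}$, and let $\CC$ be a set of lines
defined over $\F_Q$ and disjoint from $\B$. Put $\A=(\B\sm R)\cup\CC$. Then
$T_\A$ is a twist of $\Syz(F_\CC,G,F_R)$.
\end{proposition}

\begin{proof}
The Frobenius derivation $\theta_Q=x^Q\partial_x+y^Q\partial_y+z^Q\partial_z$
takes every linear form $\ell$ over $\F_Q$ to $\ell^Q$. It is therefore tangent
to all lines of $\B$ and $\CC$.

Fix a nonzero $u_0\in W$. Consider a line of $Y'$, and parametrize it by
$(x,y)=(at,bt)$ with $a,b\in\F_Q$. Evaluation at $(a,b)$ is injective on $W$, so
it maps $W$ onto $\F_Q$. On this line we thus have $\Phi=z^Q-t^{Q-1}z$ and
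$u_0^{Q-1}=t^{Q-1}$. It follows that the coefficients of
$\theta_Q-\Phi\partial_z-u_0^{Q-1}\theta_E$ vanish on every line of $Y'$. Hence
\begin{equation}\label{eta}
\theta_Q=u_0^{Q-1}\theta_E+G\eta+F_R\,\xi,
\qquad\text{where }\ \xi=(\Phi/F_R)\,\partial_z,
\end{equation}
for some homogeneous derivation $\eta$. The derivations $\theta_Q$, $\theta_E$
and $\Phi\partial_z$ lie in $D(\B)$, and $G$ is prime to $F_\B$, so
$\eta\in D(\B)$. Clearly $\xi\in D(\B\sm R)$.

Taking determinants of coefficient matrices, we find that
$$G\det(\theta_E,\eta,\xi)=\det(\theta_E,\theta_Q,\xi)
=(xy^Q-yx^Q)\,\Phi/F_R.$$
The form $xy^Q-yx^Q$ is a nonzero constant times $F_YG$. So
$\det(\theta_E,\eta,\xi)$ is a nonzero constant times $F_{\B\sm R}$. Saito's
criterion \cite[4.19]{OT}, valid over any field, says that three homogeneous
logarithmic derivations form a basis when their determinant is the defining
polynomial, up to a nonzero constant. Thus $\theta_E,\eta,\xi$ is a basis of
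$D(\B\sm R)$. Modulo $\theta_E$, every element of that module is uniquely of the
form $\theta=h\xi-g\eta$.

Let $\ell\in\CC$. By \eqref{eta} we have $F_R\,\xi(\ell)\equiv-G\eta(\ell)$
modulo $\ell$. If $\ell$ divided $\eta(\ell)$, it would also divide $\xi(\ell)$,
and hence $\det(\theta_E,\eta,\xi)$. This is impossible because
$\ell\notin\B$. Now
$$F_R\,\theta(\ell)\equiv-(hG+gF_R)\,\eta(\ell)\pmod\ell,$$
so $\theta$ is tangent to $\ell$ if and only if $\ell$ divides $hG+gF_R$.
Therefore $D_0(\A)$ is the module of pairs $(h,g)$ such that $F_\CC$ divides
$hG+gF_R$. Up to a shift, this is the module of syzygies of $F_\CC$, $G$ and
$F_R$.
\end{proof}

To apply Proposition \ref{syz} we must choose $W$ so that it contains some given
forms, while some given vertical lines belong to $Y'$.

\begin{lemma}\label{subgroup}
Let $U\subset kx+ky$ be a finite additive subgroup, and let $T$ be a finite set
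of vertical lines, none of which is defined by a nonzero element of $U$. Let
$\F$ be any sufficiently large finite subfield of $k$, in the sense of
inclusion. Then for every extension $\F_Q$ of $\F$ of sufficiently large degree,
there is a subgroup $W\subset\F_Qx+\F_Qy$ of order $Q$ with $U\subseteq W$ and
$T\subseteq Y'$.
\end{lemma}

\begin{proof}
After a change of the coordinates $x,y$, we may assume that the line $y=0$ is
not in $T$ and is not defined by a nonzero element of $U$. Let $\F$ contain the
coefficients of this change, of $U$, and of the lines of $T$. The lines of $T$
are then given by forms $x+ty$, with $t$ in a finite set $T_0\subset\F$. Also
$U=\{ax+\phi_0(a)y\mid a\in U_1\}$ for an additive map $\phi_0:U_1\to\F$ on a
subgroup $U_1\subseteq\F$. By hypothesis, $\phi_0-t$ is injective on $U_1$ for
each $t\in T_0$. We must extend $\phi_0$ to an additive map $\phi:\F_Q\to\F_Q$
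such that each $\phi-t$ is injective. Its graph will be the required subgroup
$W$.

Choose a complement $U_2$ to $U_1$ in the $\F_p$-vector space $\F$. For each
$t\in T_0$ there is an additive map $\psi_t:U_2\to\F$ such that
\begin{equation}\label{bij}
a_1+a_2\longmapsto\phi_0(a_1)+\psi_t(a_2)-t(a_1+a_2),\qquad a_i\in U_i,
\end{equation}
is a bijection of $\F$. Indeed, this map is injective on $U_1$, and we may
prescribe it freely on $U_2$.

Let $L=\F(\tau)$ be a field extension of degree $d\ge\max(2,|T_0|)$. The
elements $1/(t-\tau)$ with $t\in T_0$ are linearly independent over $\F$. So
there is an additive map $\psi:L\to\F$ with
$\psi\big(a_2/(t-\tau)\big)=\psi_t(a_2)$ for all $t\in T_0$ and $a_2\in U_2$.
Let $\F_Q$ be the extension of $\F$ of degree $d+1$. Identify it with
$\F\oplus L$ as a vector space over $\F$, in such a way that $\F$ is the first
summand, and put
$$\phi(a_1+a_2,\,v)=\big(\phi_0(a_1)+\psi(v),\ a_2+\tau v\big).$$
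This extends $\phi_0$. Suppose that $\phi-t$ kills $(a_1+a_2,v)$. The second
coordinate gives $v=a_2/(t-\tau)$. The first then says that \eqref{bij} kills
$a_1+a_2$. Hence $a_1=a_2=0$ and $v=0$.
\end{proof}

\section{The realization theorem}\label{real}

Theorem \ref{factor} expresses a bundle through a quotient $F_P/F_N$. In
Proposition \ref{syz} the numerator $F_\CC$ is nearly arbitrary, but the
denominator is a product of vertical lines. We will trade each line of $N$ for
vertical lines, using a coset of a finite additive group of linear forms. The
next lemma ensures that these trades do not interfere with one another.

Let $R$ be a frame. For a vector $o\in k^3$ and a linear form $\ell$ with
$\ell(o)\ne0$, write $\hat\ell=\ell/\ell(o)$. Let $U$ be the $\F_p$-span of the
forms $\hat\rho_j-\hat\rho_1$. It is a finite nonzero group of forms that vanish
at $o$.

\begin{lemma}\label{center}
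Let $X$ be a finite set of good lines, and let $N\subseteq X$ be a subset no two
lines of which meet on $R$. For general $o$, the following hold for all
$u,u'\in U$.
\begin{enumerate}
\item If $\ell\in X$ and $u'\ne0$, then $\hat\ell-\hat\rho_1+u$ and $u'$ are
linearly independent.
\item If $\ell,\ell'\in N$ are distinct, then $\hat\ell-\hat\rho_1+u$ and
$\hat\ell'-\hat\rho_1+u'$ are linearly independent.
\item If $\ell,\ell'\in X$ are distinct, then $\hat\ell-\hat\ell'\ne u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u$ and $u'$ as combinations of the $\hat\rho_j$ with coefficients in
$\F_p$. There are finitely many choices of coefficients, and for each of them
the assertions are open conditions on $o$. So it is enough to show that each
condition holds somewhere.

For (1) and (2), multiply the first form by $\ell(o)$. As a function of $o$ it
is then regular at a general point of the line $\ell$, where its value is
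$\ell$. The second form has the shape $\sum a_im_i/m_i(o)$, where the scalars
$a_i$ are not all zero and the lines $m_i$ meet $\ell$ in distinct points. Here
we use that $\ell$ is good and, in (2), that $\ell$ and $\ell'$ do not meet on
$R$. Fix a point $b$ of $\ell$ that lies on none of the $m_i$. The rational
function $o\mapsto\sum a_im_i(b)/m_i(o)$ on $\ell$ has a pole, so it is not
identically zero. Hence for general $o$ on $\ell$ the second form is not a
multiple of $\ell$, and the two forms are independent.

For (3), evaluate $\hat\ell-\hat\ell'-u$ at a fixed point outside $\ell$. The
result, as a function of $o$, has a pole along $\ell$.
\end{proof}

\begin{theorem}\label{main}
Let $p$ be a prime, let $E$ be a rank two vector bundle on $\PP^2$ over $\Fpb$,
and let $\A_0$ be a finite set of lines. Then there is a line arrangement
$\A\supseteq\A_0$ such that $T_\A$ is a twist of $E$.
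\end{theorem}

\begin{proof}
Choose $R$ and $\varphi$ by Proposition \ref{encode}, and apply Theorem
\ref{factor} to $\varphi/F_{\A_0}$. Adding the lines of $\A_0$ to the numerator,
we obtain
$$\varphi=c\,F_P/F_N,$$
where $P\supseteq\A_0$ and $N$ are sets of good lines, and no two lines of $N$
meet on $R$.

Choose $o$ as in Lemma \ref{center}, with $X=P\cup N$. Take coordinates in which
$o=(0,0,1)$ and $z=\hat\rho_1$. Then $\hat\rho_j=z-u_j$ with $u_j\in U$. Let $T$
be the set of vertical lines
$$\hat\ell-z+u,\qquad\ell\in X,\ u\in U.$$
By (1), these forms are nonzero, and none of these lines is defined by a nonzero
element of $U$. So Lemma \ref{subgroup} provides a field $\F_Q$, which we take
to contain the coefficients of all of the forms $\hat\ell$, and a subgroup
$W\supseteq U$ of order $Q$ with $T\subseteq Y'$. Let $\B$ and $G$ be as in
Section \ref{frob}. Since $W$ contains $U$, the frame $R$ consists of lines
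$z-u$ with $u\in W$.

Let $T_N\subseteq T$ be the set of lines $\hat\ell-z+u$ with $\ell\in N$ and
$u\in U$. Different pairs $(\ell,u)$ give different lines. For different $\ell$
this is (2). For the same $\ell$ it follows from (1), since two of the forms
differ by a nonzero element of $U$. Put
$$\CC=(Y'\sm T_N)\ \cup\ P\ \cup\ \{\hat\ell+u\mid\ell\in N,\ 0\ne u\in U\}.$$
By (3), the nonvertical lines listed here are distinct. None of them lies in
$\B$. Indeed, if $\hat\ell+u=z-w$ with $\ell\in X$, $u\in U$ and $w\in W$, then
the form $\hat\ell-z+u$ belongs to $W$, contrary to $T\subseteq Y'$. Thus $\CC$
is disjoint from $\B$. By Proposition \ref{syz}, the logarithmic bundle of
$$\A=(\B\sm R)\cup\CC$$
is a twist of $\Syz(F_\CC,G,F_R)$. Note that $\A\supseteq P\supseteq\A_0$.

It remains to identify this bundle. Neither $F_\CC$ nor $G$ vanishes on a
component of $R$, and up to a nonzero constant we have
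$$\frac{F_\CC}{G}=\frac{F_P}{F_N}\cdot
\prod_{\ell\in N}\ \prod_{u\in U}\frac{\hat\ell+u}{\hat\ell-z+u}.$$
On the component $\rho_j$ we have $z=u_j$. As $u$ runs over $U$, so does
$u-u_j$, and therefore each inner product is equal to $1$ on $\rho_j$. Hence
$F_\CC/G$ restricts on $R$ to a constant multiple of $\varphi$. By Lemma
\ref{ephi}, $\Syz(F_\CC,G,F_R)$ is a twist of $E_\varphi$, and so of $E$.
\end{proof}

\begin{remark}
If $\varphi$ has degree $e$, then $|\CC|=|Y'|+e$, so $\A$ has $2Q+1-r+e$ lines.
The integers $r$ and $e$ are fixed before $Q$ is chosen. Thus there is a finite
field $\F$ such that, over every extension $\F_Q$ of large degree, $E$ is
realized by an arrangement with $2Q+O(1)$ lines. We make no attempt to minimize
$Q$.
\end{remark}

\begin{corollary}\label{modules}
Every finitely generated graded reflexive module of rank two over
$\Fpb[x,y,z]$ is isomorphic, up to a shift, to $D_0(\A)$ for some line
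arrangement $\A$. Every graded Betti table of such a module over $\C[x,y,z]$
occurs, up to a shift, for a line arrangement over $\Fpb$, for all but finitely
many $p$.
\end{corollary}

\begin{proof}
A graded reflexive module in three variables defines a vector bundle on $\PP^2$,
and is the module of twisted global sections of that bundle. So the first
statement follows from Theorem \ref{main}.

For the second, the minimal resolution of a reflexive module over $\C[x,y,z]$ is
a single matrix of forms of positive degree, and this matrix is injective at
every point of $\PP^2$. Its coefficients lie in a finitely generated subring of
$\C$. After inverting one element of this ring, the matrix remains injective at
every point of $\PP^2$ over every residue field. The resulting ring maps to
$\Fpb$ for all but finitely many $p$. Under such a map the matrix becomes the
minimal resolution of a reflexive module of rank two with the same Betti table,
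and the first statement applies.
\end{proof}

\begin{remark}
The hypothesis $k=\Fpb$ enters only in Sections \ref{frob} and \ref{real}, where
all of the lines must be defined over a single finite field. For this reason the
construction does not produce families with constant intersection lattice, and
it does not turn Example \ref{net} into a counterexample to Terao's conjecture.
What it does show is that any argument restricting the bundles $T_\A$ over $\C$,
up to twist, must use a property of complex line arrangements that fails over
$\Fpb$.
\end{remark}

\end{spacing}
\end{document}
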